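\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\bP}{\overline{\mathcal P}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The Cost of Exact and Pivotal E-Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
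Let $\ell_n$ be the largest expected logarithm, under an alternative $Q$, of an
exact and pivotal e-variable for a null $\cP$, based on $n$ i.i.d.\ observations
and external randomization. \citet{HC} proved that
$\ell_n/n\to\min_{P\in\cP}D(Q\|P)$ when $\cP$ is finite. We determine the limit
for every null on every measurable space. Under a compactness condition, which
holds for all nulls on a finite alphabet, it is the divergence from $Q$ to the
Zariski closure of $\cP$, and one sequence of e-variables attains it for all $Q$
at once. For a finite null at finite divergence, we improve the $o(n)$ loss of He
and Cheng to $\log k+o(1)$, where $k$ is the number of closest nulls. Under
variance and nondegeneracy conditions, the loss converges to the mutual
information between the minimum of a Gaussian vector and the index attaining it.
\end{abstract}

\section{Introduction}

Let $\cP$ be a set of null distributions and let $Q$ be an alternative. An
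e-variable is a statistic $E\geq0$ whose mean is at most one under each null
\cite{VW}. It is exact if all these means equal one, and pivotal if its null law
does not depend on which null is true. Write $\ell_n$ for the largest value of
$\E_Q\log E$ among exact and pivotal e-variables on $n$ observations, and
$\ell_n^*$ for the largest value among all e-variables.

\citet{ZRW} began the study of $\ell_n$. For $\cP=\{P_1,\ldots,P_L\}$ they asked
whether
\begin{equation}\label{eq:hc}
 \lim_{n\to\infty}\frac{\ell_n}{n}=\min_{1\leq i\leq L}D(Q\|P_i).
\end{equation}
\citet{HC} proved \eqref{eq:hc} for jointly atomless $(P_1,\ldots,P_L,Q)$, a
condition that amounts to allowing external randomization. Their proof rests on
the matrix-majorization theorem of \citet{FFHT}. It treats finitely many nulls
and one alternative, and it gives $\ell_n^*-\ell_n=o(n)$ when the rate is finite.

For infinite nulls, the earlier results we know of under these constraints
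concern existence. \citet{ZRW} characterize when a bounded nontrivial exact
e-variable exists, and \citet{McC} characterizes by polynomials the multinomial
nulls that admit unbiased tests. The unconstrained problem is better understood.
\citet{RR} identified $\lim\ell_n^*/n$ for general nulls and showed that it is
$\min_{P\in\cP}D(Q\|P)$ for weakly compact $\cP$. \citet{DS} give further
formulas for that rate and attain it without knowing $Q$. Neither exactness nor
pivotality is imposed in those two works.

We strengthen \eqref{eq:hc} in two directions. First, we find $\lim\ell_n/n$
with no assumption on $\cP$ or $Q$. The answer depends on $\cP$ only through the
polynomial identities that it satisfies, and it can lie strictly between zero and
the unconstrained rate. Under a compactness condition, a single sequence of
exactly uniform p-values attains it against every alternative. Second, for finite
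nulls we show that $\ell_n^*-\ell_n$ is bounded, and we compute its limit. The
results for finite nulls hold for nonrandomized statistics as soon as each $P_i$
is atomless. Matrix majorization is not used.

Section~\ref{sec:setting} states the results. Section~\ref{sec:ld} proves a
uniform large-deviation bound, and Section~\ref{sec:construction} turns it into
exact p-values. Section~\ref{sec:reduction} deduces the rate formulas and removes
the randomization for finite nulls. Section~\ref{sec:finite} computes the constant
loss.

\section{Setting and main results}\label{sec:setting}

Let $\cX$ be a measurable space, $\cP$ a nonempty set of probability measures on
it, and $Q$ a probability measure. Logarithms are natural, and $D$ is relative
entropy, with values in $[0,\infty]$. Under $\Pb_P$ and $\E_P$, the observations
$X_1,X_2,\ldots$ are i.i.d.\ with law $P$, and $U$ is an independent uniform
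variable on $(0,1)$. A \emph{statistic} on $n$ observations is a measurable
function of $(X_1,\ldots,X_n,U)$. We split $U$ into several independent uniform
variables when needed.

A statistic $E$ with values in $[0,\infty)$ is \emph{exact} if $\E_PE=1$ for all
$P\in\cP$, and \emph{pivotal} if it has the same law under all $P\in\cP$. Set
\[
 \ell_n=\sup\{\E_Q\log E: E\text{ exact and pivotal}\},\qquad
 \ell_n^*=\sup\Bigl\{\E_Q\log E:\sup_{P\in\cP}\E_PE\leq1\Bigr\},
\]
where $E\geq0$ ranges over statistics on $n$ observations for which the
expectation is defined. An \emph{exact p-variable} is a statistic with values in
$(0,1)$ that is uniform under every $P\in\cP$.

\begin{definition}[Zariski closure]
A \emph{polynomial} is a function $g(P)=\int\tilde g\,dP^{\otimes d}$ of a
probability measure $P$, where $d\geq1$ and the \emph{kernel}
$\tilde g:\cX^d\to\R$ is bounded and measurable. Let $\cI(\cP)$ be the set of
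polynomials vanishing on $\cP$. The \emph{Zariski closure} $\bP$ is the set of
probability measures at which every member of $\cI(\cP)$ vanishes. We call $\cP$
\emph{regular} if the $\sigma$-field of $\cX$ is the Borel $\sigma$-field of a
compact metrizable topology for which $\bP$ is the common zero set of some family
of polynomials with continuous kernels.
\end{definition}

Polynomials form an algebra. On a finite alphabet they are the usual polynomials
on the simplex, and every null is regular. For polynomials $g,h$, put
\[
 \Delta(g,h)=\inf\{D(Q'\|P'):g(Q')\leq1,\ h(P')\leq1\},
\]
the infimum being over probability measures $Q',P'$, and define
\begin{equation}\label{eq:rho}
 \rho(Q)=\sup\{\Delta(g,h):g(Q)=0,\ h\in\cI(\cP)\}.
\end{equation}
Since $g$ and $h$ can be rescaled, $\rho(Q)$ is the lower limit of $D(Q'\|P')$ as
$Q'$ approaches $Q$ and $P'$ comes close to satisfying the identities of $\cP$.

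\begin{theorem}[Arbitrary nulls]\label{thm:general}
For all $\cX$, $\cP$ and $Q$, we have $\ell_n/n\to\rho(Q)$ in $[0,\infty]$.
\end{theorem}

\begin{theorem}[Regular nulls]\label{thm:regular}
Let $\cP$ be regular.
\begin{enumerate}
\item[(i)] For every $Q$,
\begin{equation}\label{eq:zariski}
 \lim_{n\to\infty}\frac{\ell_n}{n}=\rho(Q)=\min_{P\in\bP}D(Q\|P).
\end{equation}
\item[(ii)] There are exact p-variables $p_n$ and exact and pivotal e-variables
$E_n$ on $n$ observations, not depending on $Q$, such that for every $Q$,
\[
 \Pb_Q(p_n\leq e^{-nr})\to1\quad\text{for all }0<r<\rho(Q),
 \qquad \frac1n\E_Q\log E_n\to\rho(Q).
\]
\end{enumerate}
\end{theorem}

A finite null on a Polish space is regular and equals its closure. Indeed, by the
Borel isomorphism theorem we may take $\cX$ compact metric. Then
$\{P_1,\ldots,P_L\}$ is the common zero set of the polynomials
$\prod_i\int f_i\,d(P-P_i)$, with $f_1,\ldots,f_L$ continuous. Thus
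\eqref{eq:zariski} contains \eqref{eq:hc}. Other regular nulls equal to their
closure are the laws on $[0,1]^2$ with equal marginals, those with zero
covariance, and those with independent coordinates.

For the next theorem, let $P_1,\ldots,P_L,Q$ be distinct, let
$\cP=\{P_1,\ldots,P_L\}$, and suppose that $R:=\min_iD(Q\|P_i)<\infty$. Number
the nulls so that the minimum is attained exactly for $i\leq k$. Let $e^{-\xi_i}$
be the density with respect to $Q$ of the absolutely continuous part of $P_i$.
Then $\xi_i\in(-\infty,\infty]$ and $\int\xi_i\,dQ=D(Q\|P_i)$. When
$\xi_1,\ldots,\xi_k$ have finite variance under $Q$, let $(G_1,\ldots,G_k)$ be
the centered Gaussian vector with their covariance matrix, and put
\[
 \Gamma=\min_{i\leq k}G_i,\qquad J=\operatorname*{arg\,min}_{i\leq k}G_i.
\]
A variable is \emph{nonlattice} if it is not concentrated on any set
$a+b\mathbb Z$.

\begin{theorem}[Finite nulls]\label{thm:finite}
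In this setting the following hold.
\begin{enumerate}
\item[(i)] $0\leq\ell_n^*-\ell_n\leq\log k+o(1)$.
\item[(ii)] If $\xi_1,\ldots,\xi_k$ have finite variance under $Q$, then
$\ell_n=nR+\sqrt n\,\E\Gamma+o(\sqrt n)$. If also $k=1$, then $\ell_n=nR-o(1)$.
\item[(iii)] If moreover $\xi_1,\ldots,\xi_k$ are nonlattice under $Q$ and no two
are equal $Q$-a.s., then $J$ is a.s.\ unique and
\[
 \lim_{n\to\infty}(\ell_n^*-\ell_n)=I(J;\Gamma),
\]
the mutual information between $J$ and $\Gamma$.
\end{enumerate}
\end{theorem}

The condition that no two $\xi_i$ coincide is automatic when all $P_i\ll Q$.

\begin{proposition}[Removing the randomization]\label{prop:purify}
If $\cX$ is Polish and $\cP$ consists of finitely many atomless measures, then
for every $Q$ and $n$ the value of $\ell_n$ is unchanged when statistics may not
depend on $U$.
\end{proposition}

The members of a jointly atomless tuple are atomless. Hence
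Theorems~\ref{thm:regular}(i) and~\ref{thm:finite} apply to the nonrandomized
quantity of \cite{ZRW,HC} under weaker assumptions than are made there.

\section{A uniform large-deviation bound}\label{sec:ld}

Let $g$ be a polynomial with kernel $\tilde g$ of order $d$, and let
$K=\sup|\tilde g|$. For $s\geq d$, the U-statistic $\widehat g_s$ is the average
of $\tilde g(X_{i_1},\ldots,X_{i_d})$ over all tuples of distinct indices in
$\{1,\ldots,s\}$. It is symmetric and has mean $g(P)$ under $P$. Counting tuples
that share an index, or that repeat one, gives
\begin{equation}\label{eq:ustat}
 \operatorname{Var}_P\widehat g_s\leq\frac{d^2K^2}{s},\qquad
 |\widehat g_s-g(\widehat P_s)|\leq\frac{d^2K}{s},
\end{equation}
where $\widehat P_s$ is the empirical measure. Likewise, deleting $t\leq s-d$
observations changes $\widehat g_s$ by at most $2dtK/s$.

The next proof uses the conditioning argument behind information-theoretic de
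Finetti theorems; see \citet{BGK} and, for conditioned product measures,
\citet{Csi}.

\begin{lemma}\label{lem:ld}
Let $0<r<r'<\infty$ and $A_s=\{\widehat g_s\leq1/2\}$. For all sufficiently large
$s$, the bound $\Pb_P(A_s)\leq e^{-sr}$ holds simultaneously for all $P$ with
\[
 \inf\{D(Q'\|P):g(Q')\leq1\}\geq r'.
\]
\end{lemma}

\begin{proof}
Suppose that such a $P$ has $\Pb_P(A_s)>e^{-sr}$. All error terms below are
uniform in $P$. The measure $W=P^{\otimes s}(\,\cdot\mid A_s)$ is exchangeable and
has a bounded density, so its conditional laws can be defined by ratios of
marginal densities. Let $Q_t$ be the conditional law of $X_{t+1}$ given
$X_1,\ldots,X_t$ under $W$, and put $a_t=\E_WD(Q_t\|P)$. By the chain rule,
\[
 \sum_{t=0}^{s-1}a_t=D(W\|P^{\otimes s})<sr.
\]
By exchangeability, $Q_t$ is also the conditional law of $X_{t+j+1}$ given
$X_1,\ldots,X_t$. Therefore
\[
 a_{t+j}-a_t=\E_WD(Q_{t+j}\|Q_t)\geq0.
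\]
With $N=\lfloor\sqrt s\rfloor$, monotonicity gives
$a_{dN}\leq sr/(s-dN)=r+o(1)$. Hence some $t\in\{0,d,\ldots,(N-1)d\}$ satisfies
$a_{t+d}-a_t\leq a_{dN}/N=o(1)$.

Let $W_t$ be the conditional law of $(X_{t+1},\ldots,X_{t+d})$ given
$X_1,\ldots,X_t$. The chain rule gives
\[
 \E_WD(W_t\|Q_t^{\otimes d})=\sum_{j=0}^{d-1}(a_{t+j}-a_t)=o(1),
\]
so $\E_W|\int\tilde g\,dW_t-g(Q_t)|=o(1)$ by Pinsker's inequality. By
exchangeability, $\int\tilde g\,dW_t$ is the conditional mean of the U-statistic
of $X_{t+1},\ldots,X_s$. On $A_s$, that U-statistic is at most
$1/2+2dtK/s=1/2+o(1)$. Thus $W(g(Q_t)\leq1)=1-o(1)$, and so
$a_t\geq(1-o(1))r'$. For large $s$ this contradicts $a_t\leq r+o(1)$.
\end{proof}

\section{The exact p-value construction}\label{sec:construction}

We first make a product of e-variables exact. The missing mean is supplied by a
nonnegative unbiased estimator, whose existence is a form of P\'olya's theorem on
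positive polynomials \cite{Pol}. The estimator may need many observations, but
one copy of it serves the whole product.

\begin{lemma}[Exact completion]\label{lem:exact}
Let $h\in\cI(\cP)$, and let $V:\cX^s\to[0,B]$ be measurable with $\E_PV\leq1/2$
for every probability measure $P$ such that $h(P)\leq1$. There is an $N$ such
that, for each $m\geq1$, some bounded exact e-variable $Y$ on $\cX^{ms+N}$
satisfies $Y\geq V_1\cdots V_m$. Here $V_i$ is $V$ applied to the $i$th block of
$s$ observations.
\end{lemma}

\begin{proof}
Consider the polynomial $w(P)=1-\E_PV+Bh(P)^2$. It is at least $1/2$ when
$h(P)\leq1$, and at least $1$ otherwise. This applies in particular to empirical
measures. By \eqref{eq:ustat}, we can therefore fix $N$ with
$\widehat w_N\geq0$ everywhere. Compute $\widehat w_N$ from the last $N$
observations and set
\[
 Y=\prod_{i=1}^mV_i+\widehat w_N\sum_{j=0}^{m-1}\prod_{i=1}^jV_i.
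\]
For $P\in\cP$ and $\theta=\E_PV$, we have $w(P)=1-\theta$. Independence gives
$\E_PY=\theta^m+(1-\theta)\sum_{j<m}\theta^j=1$.
\end{proof}

Next we pass from exactness to pivotality. We bet on an exact e-variable and
reduce the stake so that the wealth never passes its target. Avoiding overshoot is
a known device in sequential testing \cite{FR}. The rule below is monotone in the
initial wealth, so the resulting tests are nested and define a p-value.

\begin{lemma}[From exactness to pivotality]\label{lem:pivot}
Let $Y:\cX^b\to[a,B]$ be exact, where $0<a<1<B$. There are exact p-variables
$p^{(m)}$ on $mb$ observations such that, for all $0<\gamma'<\gamma$,
\[
 \sup_{Q:\,\E_Q\log Y\geq\gamma}\Pb_Q\bigl(p^{(m)}>e^{-m\gamma'}\bigr)
 \longrightarrow0.
\]
\end{lemma}

\begin{proof}
For $z\in[0,1]$ and $y\in[a,B]$, let
\[
 \psi(z,y)=z+(y-1)\min\Bigl\{z,\frac{1-z}{B-1}\Bigr\}.
\]
The map $\psi(\cdot,y)$ is continuous and fixes $0$ and $1$. It has slope $y$ on
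$[0,1/B]$ and slope $(B-y)/(B-1)\geq0$ on $[1/B,1]$. Let $Y_t$ be $Y$ applied to
the $t$th block, and define
\[
 Z_0(\alpha)=\alpha,\qquad Z_t(\alpha)=\psi(Z_{t-1}(\alpha),Y_t).
\]
Then $Z_m$ is a continuous distribution function on $[0,1]$. Put
$p^{(m)}=\inf\{\alpha:Z_m(\alpha)\geq U\}$, so that
$\Pb_P(p^{(m)}\leq\alpha)=\E_PZ_m(\alpha)$ for every $P$. Under each null,
$Z_t(\alpha)$ is a martingale. Hence $p^{(m)}$ is uniform.

Now let $\E_Q\log Y\geq\gamma$, and write $Z_t=Z_t(e^{-m\gamma'})$. Until the first
time $\tau$ at which $Z_t\geq1/B$, we have $Z_t=e^{-m\gamma'}Y_1\cdots Y_t$. Fix
$\theta\in(\gamma'/\gamma,1)$. Since $\log Y$ is bounded, Chebyshev's inequality
gives $\Pb_Q(\tau>\theta m)\to0$, uniformly in $Q$.

Consider the same chain $(Z'_t)$ started at any $z_0\geq1/B$. For $z>0$ we have
$\psi(z,y)=z(1-\lambda+\lambda y)$, where
\[
 \lambda=\min\Bigl\{1,\frac{1-z}{(B-1)z}\Bigr\}\geq\frac{1-z}{B}.
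\]
Concavity gives $\log(1-\lambda+\lambda y)\geq\lambda\log y$, and hence
\[
 \E_Q\log Z'_{t+1}-\E_Q\log Z'_t\geq\frac{\gamma}{B}\,\E_Q(1-Z'_t).
\]
Summing yields $\sum_{t\geq0}\E_Q(1-Z'_t)\leq B\log B/\gamma$. The terms are
nonincreasing because $\E_QY>1$, so $\E_Q(1-Z'_t)\leq B\log B/(\gamma t)$. By the
strong Markov property at $\tau$,
\[
 \Pb_Q\bigl(p^{(m)}>e^{-m\gamma'}\bigr)=\E_Q(1-Z_m)
 \leq\Pb_Q(\tau>\theta m)+\frac{B\log B}{\gamma(1-\theta)m}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:p}
Let $g$ be a polynomial, let $h\in\cI(\cP)$, and let $0<r<\Delta(g,h)$. There are
exact p-variables $p_n$ on $n$ observations with
\[
 \sup_{Q:\,g(Q)\leq1/4}\Pb_Q(p_n>e^{-nr})\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Choose $r<r_1<r_2<\Delta(g,h)$, and put $V=(1+e^{sr_2}\one_{A_s})/4$. By
Lemma~\ref{lem:ld}, for large $s$ we have $\E_PV\leq1/2$ whenever $h(P)\leq1$. By
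\eqref{eq:ustat}, $\Pb_Q(A_s)\geq1-O(1/s)$ uniformly over $g(Q)\leq1/4$. We can
thus fix $s$ so that, for all these $Q$,
\[
 \E_Q\log V\geq sr_2\Pb_Q(A_s)-\log4\geq sr_1+1.
\]
Apply Lemma~\ref{lem:exact} with $m\geq Nr_1$. It gives a bounded exact
$Y\geq4^{-m}$ on $b=ms+N$ observations, with
$\E_Q\log Y\geq m(sr_1+1)\geq br_1$. Now apply Lemma~\ref{lem:pivot} with
$\gamma=br_1$ and $\gamma'\in(br,br_1)$, and set $p_n=p^{(\lfloor n/b\rfloor)}$.
For large $n$ we have $\lfloor n/b\rfloor\gamma'\geq nr$, which proves the claim.
\end{proof}

\section{Reduction and purification}\label{sec:reduction}

We convert p-values to e-values with a calibrator \cite{VW}. The function
\[
 \chi(u)=\frac12+\frac{1}{2u(1-\log u)^2}
\]
integrates to one over $(0,1)$ and decreases on $(0,1/e)$. If $p_n$ is an exact
p-variable, then $\chi(p_n)$ is exact and pivotal, and for $r>0$ and large $n$,
\begin{equation}\label{eq:calibrate}
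 \E_Q\log\chi(p_n)\geq
 \Pb_Q(p_n\leq e^{-nr})\{nr-2\log(1+nr)\}-\log2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $\ell_n\geq0$, Proposition~\ref{prop:p} and \eqref{eq:calibrate} give
$\liminf\ell_n/n\geq\rho(Q)$.

For the converse, let $E$ be exact and pivotal on $n$ observations, with
$\E_Q\log E>-\infty$. Fix $\eps,B>0$. By pivotality, $c=\E_P(\eps+E\wedge B)$ is
the same for all $P\in\cP$, and $c\leq1+\eps$. Hence $E'=(\eps+E\wedge B)/c$ is
exact and has a bounded logarithm. Integrating out $U$ shows that
\[
 g(Q')=\eps^{-1}(\E_Q\log E'-\E_{Q'}\log E'),\qquad
 h(P')=\eps^{-1}(\E_{P'}E'-1)
\]
are polynomials. They satisfy $g(Q)=0$ and $h\in\cI(\cP)$. If $g(Q')\leq1$ and
$h(P')\leq1$, the Donsker--Varadhan inequality gives
\[
 nD(Q'\|P')\geq\E_{Q'}\log E'-\log\E_{P'}E'
 \geq\E_Q\log E'-2\eps\geq\E_Q\log(E\wedge B)-3\eps.
\]
The right side is therefore at most $n\rho(Q)$. Letting $B\uparrow\infty$ and
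$\eps\downarrow0$ proves $\ell_n\leq n\rho(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
(i) In the weak topology, the probability measures on $\cX$ form a compact metric
space, $D$ is jointly lower semicontinuous, and polynomials with continuous
kernels are continuous. Thus $\bP$ is compact and the minimum in
\eqref{eq:zariski} is attained. Taking $Q'=Q$ and $P'\in\bP$ in the definition of
$\Delta$ shows that $\rho(Q)$ is at most this minimum.

Let $r$ be smaller than the minimum. Each point of the compact set
$C=\{(Q',P'):D(Q'\|P')\leq r\}$ has $Q'\neq Q$ or $P'\notin\bP$. So $C$ is covered
by open sets $\{g_j(Q')^2>1\}$ and $\{h_j(P')^2>1\}$, where the kernels are
continuous, $g_j(Q)=0$ and $h_j\in\cI(\cP)$. Take a finite subcover and set
$g=\sum g_j^2$ and $h=\sum h_j^2$. Then $\Delta(g,h)\geq r$. This proves (i), and
shows that continuous kernels suffice in \eqref{eq:rho}.

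(ii) If $\rho\equiv0$, take $p_n=U$. Otherwise fix a rational $r>0$. The set
$\{Q:\rho(Q)>r\}$ is covered by the open sets $\{g<1/8\}$, where $g$ has a
continuous kernel and $\Delta(g,h)>r$ for some $h\in\cI(\cP)$. Take a countable
subcover for each $r$, and list the resulting pairs as $(g_j,r_j)_{j\geq1}$,
repeating entries if necessary. Let $p_{j,n}$ be the p-variables that
Proposition~\ref{prop:p} provides for the $j$th pair.

Put $n_0=\lfloor\sqrt n\rfloor$ and $n_1=n-n_0$. For each $j$,
\[
 \eps_{j,n}:=\sup_Q\Pb_Q\bigl(|\widehat g_{j,n_0}-g_j(Q)|>\tfrac1{16}\bigr)
 +\sup_{Q:\,g_j(Q)\leq1/4}\Pb_Q\bigl(p_{j,n_1}>e^{-n_1r_j}\bigr)\longrightarrow0.
\]
Choose $N_n\to\infty$ so slowly that the U-statistics with $j\leq N_n$ are defined
and $\sum_{j\leq N_n}\eps_{j,n}\to0$. Using the first $n_0$ observations, select
an index with the largest $r_j$ among those $j\leq N_n$ with
$\widehat g_{j,n_0}\leq3/16$. Select $j=1$ if there is none. Let $p_n$ be the
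corresponding $p_{j,n_1}$, computed from the other $n_1$ observations. Under each
null it is uniform conditionally on the selection, so it is exact.

Given $Q$ and a rational $r\in(0,\rho(Q))$, some index has $r_j=r$ and
$g_j(Q)<1/8$. With probability tending to one, that index is eligible, the
selected index has $g_j(Q)\leq1/4$ and $r_j\geq r$, and $p_n\leq e^{-n_1r}$. As
$n_1/n\to1$ and $r$ is arbitrary, the assertion about $p_n$ follows. For
$E_n=\chi(p_n)$, use \eqref{eq:calibrate}, $E_n\geq1/2$ and $\ell_n\leq n\rho(Q)$.
\end{proof}

To remove the randomization we use the theorem of \citet{DWW}. It states that,
given finitely many finite atomless measures $\mu_i$ and finitely many measurable
functions $\eta_j\geq0$ with sum one, there is a measurable partition $(C_j)$ with
$\mu_i(C_j)=\int\eta_j\,d\mu_i$ for all $i,j$.

\begin{proof}[Proof of Proposition~\ref{prop:purify}]
If $Q$ has an atom $x$, then $1+B\one\{X_1=x\}$ is exact and pivotal for every
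$B>0$, and both suprema are infinite. Suppose that $Q$ is atomless. Let $E$ be
exact and pivotal with $\E_Q\log E>-\infty$. The statistic
$\eps(1+\lfloor(E\wedge B)/\eps\rfloor)$ is pivotal, takes finitely many values,
dominates $E\wedge B$, and has null mean at most $1+\eps$. Dividing by that mean
gives an exact and pivotal $E'$ with $\E_Q\log E'\geq\E_Q\log(E\wedge B)-\eps$.
Apply the quoted theorem to $P_1^{\otimes n},\ldots,P_L^{\otimes n},Q^{\otimes n}$
and to the conditional probabilities of the values of $E'$ given the data. It
yields a nonrandomized statistic with the same law as $E'$ under each of these
measures. Finally let $B\uparrow\infty$ and $\eps\downarrow0$.
\end{proof}

\section{The constant loss for a finite null}\label{sec:finite}

We use the setting of Theorem~\ref{thm:finite}. Choose a set $\cX_0$ with
$Q(\cX_0)=1$ on which $dP_i=e^{-\xi_i}dQ$ for all $i$ and $\xi_1<\infty$. Write
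\[
 S_i=\sum_{t=1}^n\xi_i(X_t),\qquad M_n=\min_{i\leq L}S_i,\qquad m_n=\E_QM_n,
\]
and let $J_n$ be the least index attaining $M_n$. Every statistic $W\geq0$
satisfies
\begin{equation}\label{eq:change}
 \E_{P_i}W\geq\E_Q[We^{-S_i}],
\end{equation}
with equality if $W$ vanishes off $\cX_0^n$. In particular,
$e^{M_n}\one_{\cX_0^n}$ is an e-variable. Moreover, every e-variable has
$\E_Q[Ee^{-M_n}]\leq L$ and $\E_Q[Ee^{-S_1}]\leq1$. Jensen's inequality then gives
\begin{equation}\label{eq:sandwich}
 m_n\leq\ell_n^*\leq\min\{m_n+\log L,\ nR\}.
\end{equation}

For a statistic $W\geq0$, define measures on $(0,\infty)$ by
$\mu_i(C)=\E_{P_i}[W;W\in C]$. Let $c(W)$ be the total mass of $\bigvee_i\mu_i$,
the least measure dominating all of them. The next lemma shows that $W$ can be
made exact and pivotal at a cost of $\log c(W)$. The idea is to equalize its null
laws on events that almost never occur under $Q$.

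\begin{lemma}[Padding]\label{lem:pad}
Let $W_n$ be statistics on $n$ observations that vanish off $\cX_0^n$. Suppose
that $|\log W_n-M_n|$ is bounded on $\cX_0^n$, uniformly in $n$, and that
$\limsup c(W_n)\leq\kappa$, where $0<\kappa<\infty$. Then
\[
 \ell_n\geq\E_Q\log W_n-\log\kappa-o(1).
\]
\end{lemma}

\begin{proof}
Take a finite partition of $\cX$ on which $P_1,\ldots,P_L,Q$ induce distinct
probability vectors, and take disjoint closed balls centered at these vectors. Let
$B_j$ be the event that the empirical vector lies in the ball of $P_j$, and let
$A$ be the complement of $\bigcup_jB_j$. Then $\Pb_{P_i}(A)\to0$, and the matrix
$(\Pb_{P_i}(B_j))$ tends to the identity. By Hoeffding's inequality,
$\Pb_Q(A^c\mid X_t=x)$ is exponentially small, uniformly in $t$ and $x$. Since
$M_n\leq\sum_t\xi_1^+(X_t)$ and $\xi_1^+$ is $Q$-integrable,
\begin{equation}\label{eq:offA}
 \E_Q[\log W_n;A^c]\leq o(1).
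\end{equation}

Fix $\eta\in(0,1)$. For large $n$, inverting the matrix gives linear combinations
$u_1,\ldots,u_L$ of the indicators $\one_{B_l}$ such that
\begin{equation}\label{eq:u}
 \E_{P_i}u_j=\one\{i=j\}+\eta,\qquad0\leq u_j\leq2.
\end{equation}
The bounds hold because the coefficient of $\one_{B_l}$ in $u_j$ tends to
$\one\{l=j\}+\eta$.

On $(0,\infty)$, let $\nu_i(C)=\Pb_{P_i}(A,\,W_n\in C)$ and $\nu=\bigvee_i\nu_i$.
The mass of $\nu$ tends to zero, and $\int w\,\nu(dw)\leq c(W_n)$. Define $W'=W_n$
on $A$. On $A^c$, draw $W'$ from the measure $\sum_ju_j(\nu-\nu_j)$, which has
mass at most one for large $n$, and put the remaining probability at $0$. By
\eqref{eq:u}, the law of $W'$ under $P_i$, restricted to $(0,\infty)$, is
\[
 \nu_i+(\nu-\nu_i)+\eta\sum_j(\nu-\nu_j)=\nu+\eta\sum_j(\nu-\nu_j).
\]
This does not depend on $i$. So $W'$ is pivotal, and for large $n$ its null mean
is at most $\kappa'=(1+L\eta)(\kappa+\eta)$. Hence $E=(1-\eta)W'/\kappa'+\beta$ is
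exact and pivotal for a constant $\beta\geq\eta$, and
\[
 \E_Q\log E\geq\E_Q[\log W_n;A]+\Pb_Q(A)\log\frac{1-\eta}{\kappa'}
 +\Pb_Q(A^c)\log\eta.
\]
Apply \eqref{eq:offA}, let $n\to\infty$, and then let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(i) and (ii)]
(i) Let $W_n=(\sum_ie^{-S_i})^{-1}$ on $\cX_0^n$ and $W_n=0$ elsewhere. By
\eqref{eq:change}, $c(W_n)\leq\sum_i\E_{P_i}W_n=1$. Lemma~\ref{lem:pad} gives
$\ell_n\geq\E_Q\log W_n-o(1)$. For $\delta\in(0,1)$, put
$\Sigma=\sum_{i\leq k}e^{-S_i}+\delta\sum_{i>k}e^{-S_i}$. Every e-variable has
$\E_Q[E\Sigma]\leq k+L\delta$, so
\[
 \ell_n^*\leq\log(k+L\delta)-\E_Q\log\Sigma.
\]
The product $\Sigma W_n$ lies in $[\delta,1]$, and it tends to one $Q$-a.s.\ by
the law of large numbers. Thus $-\E_Q\log\Sigma=\E_Q\log W_n+o(1)$. Now let
$\delta\downarrow0$.

(ii) Choose $\gamma>R$ with $\gamma<D(Q\|P_j)$ for all $j>k$. Then
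\[
 0\leq\min_{i\leq k}S_i-M_n\leq(S_1-n\gamma)^++\sum_{j>k}(n\gamma-S_j)^+.
\]
The first term is at most $(S_1-nR)^2\one\{S_1>n\gamma\}/(n(\gamma-R))$. Its mean
tends to zero because $(S_1-nR)^2/n$ is uniformly integrable. For $j>k$, the
bounds $\int e^{-\xi_j}dQ\leq1$ and $\int\xi_j\,dQ>\gamma$ give a $\theta\in(0,1)$
with $\int e^{\theta(\gamma-\xi_j)}dQ<1$. Hence
$\E_Q(n\gamma-S_j)^+\leq\theta^{-1}\E_Qe^{\theta(n\gamma-S_j)}\to0$. It follows
that $m_n=\E_Q\min_{i\leq k}S_i+o(1)$. This equals $nR+o(1)$ if $k=1$. In general
it equals $nR+\sqrt n\,\E\Gamma+o(\sqrt n)$, by the central limit theorem and
boundedness in $L^2$. Combine this with (i) and \eqref{eq:sandwich}.
\end{proof}

From now on, assume the conditions of part (iii). The variables $G_i$, and
$G_i-G_j$ for $i\neq j$, are then nondegenerate. So $J$ is a.s.\ unique and
$\Gamma$ has a density $f$. Let $\pi_i(t)=\Pb(J=i\mid\Gamma=t)$, with $\pi_i=0$
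for $i>k$, and put $T_n=(M_n-nR)/\sqrt n$. Under $Q$, the central limit theorem
and the law of large numbers give
\begin{equation}\label{eq:clt}
 (J_n,T_n)\Rightarrow(J,\Gamma),\qquad
 \E_Q[e^{M_n-S_i};J_n\neq i]\to0\quad(1\leq i\leq L).
\end{equation}
The second limit holds because the gap between the two smallest $S_i$ tends to
infinity in probability.

We also need the local limit theorem of \citet{Sto}. It states that if $S^{(m)}$
is a sum of $m$ i.i.d.\ centered nonlattice variables with variance
$\sigma^2<\infty$, if $\delta>0$, and if $x_m/\sqrt m\to x$, then
$\sqrt m\,\Pb(x_m-\delta<S^{(m)}<x_m)$ tends to $\delta$ times the $N(0,\sigma^2)$
density at $x$. By Scheff\'e's lemma, the density of
$(S^{(m)}+\delta U)/\sqrt m$ then converges in $L^1$.

\begin{lemma}\label{lem:tv}
Fix $\delta>0$ and let $\widetilde T_n=T_n+\delta U/\sqrt n$. Under $Q$, the pair
$(J_n,\widetilde T_n)$ converges to $(J,\Gamma)$ in total variation.
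\end{lemma}

\begin{proof}
Since $\Pb_Q(J_n>k)\to0$, it suffices to treat each $i\leq k$. Fix
$\eps\in(0,1)$ and put $m=\lfloor\eps n\rfloor$. Let $G'$ be an independent copy
of $G$, let $G^\eps=\sqrt{1-\eps}\,G+\sqrt\eps\,G'$, and let $J^\eps$ be the index
of its minimum.

Consider the law of $(S_i-nR+\delta U)/\sqrt n$ restricted to the event
$\{J_{n-m}=i\}$. It is a convolution of two factors. The first comes from the
first $n-m$ observations and converges weakly, with its total mass. The second
comes from the last $m$ observations and $U$, and converges in $L^1$ to a Gaussian
density. Replacing the second factor by its limit makes the densities converge
pointwise. By Scheff\'e's lemma, the convolution converges in total variation to
the law of $G_i^\eps$ restricted to $\{J=i\}$.

Now replace $\{J_{n-m}=i\}$ by $\{J_n=i\}$, and $\{J=i\}$ by $\{J^\eps=i\}$. The
two measures become the laws of $\widetilde T_n$ on $\{J_n=i\}$ and of $\Gamma$ on
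$\{J=i\}$. The total error is at most
$\Pb_Q(J_n\neq J_{n-m})+\Pb(J^\eps\neq J)$, which tends to $2\Pb(J^\eps\neq J)$.
This vanishes as $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(iii)]
Let $H(J)$ be the entropy of $J$, and let $H(J\mid\Gamma)=-\E\log\pi_J(\Gamma)$.
We prove that $\ell_n^*-m_n\to H(J)$ and $\ell_n-m_n\to H(J\mid\Gamma)$. The
difference of these limits is $I(J;\Gamma)$.

\smallskip
\noindent\emph{The unconstrained value.}
For a strictly positive probability vector $(\phi_1,\ldots,\phi_L)$ and any
e-variable $E$, \eqref{eq:change} gives $\E_Q[Ee^{-M_n}\phi_{J_n}]\leq1$. Hence
$\limsup(\ell_n^*-m_n)\leq-\E\log\phi_J$, and the infimum over $\phi$ is $H(J)$.
Conversely, put $b_i=\Pb(J=i)+\delta$. By \eqref{eq:clt}, the mean of
$e^{M_n}\one_{\cX_0^n}/b_{J_n}$ under $P_i$ tends to $\Pb(J=i)/b_i<1$. This
statistic is therefore an e-variable for large $n$, and
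$\liminf(\ell_n^*-m_n)\geq-\E\log b_J$. Let $\delta\downarrow0$.

\smallskip
\noindent\emph{The upper bound for $\ell_n$.}
Let $E$ be exact and pivotal with $\E_Q\log E\geq\ell_n-1$, and put
$Z=\log E-M_n$. We have $\E_Qe^Z\leq L$. By (i) and \eqref{eq:sandwich}, $\E_QZ$
is bounded below. Thus $\E_Q|Z|\leq C$, with $C$ independent of $n$ and $E$.

Let $\phi_1,\ldots,\phi_L$ be Lipschitz functions on $\R$ that are bounded away
from zero and sum to one. On $\{E>0\}$ put $\tau=(\log E-nR)/\sqrt n$, which
equals $T_n+Z/\sqrt n$ under $Q$. Since $\tau$ is a function of $E$, pivotality
and exactness give
\[
 1=\sum_i\E_{P_1}[E\phi_i(\tau)]=\sum_i\E_{P_i}[E\phi_i(\tau)]
 \geq\E_Q[e^Z\phi_{J_n}(\tau)].
\]
By Jensen's inequality, and because each $\log\phi_i$ is Lipschitz,
\[
 \E_QZ\leq-\E_Q\log\phi_{J_n}(T_n)+O(n^{-1/2}),
\]
uniformly in $E$. So \eqref{eq:clt} gives
$\limsup(\ell_n-m_n)\leq-\E\log\phi_J(\Gamma)$. Take for $\phi_i$ mollifications
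of $(1-\delta)\pi_i+\delta/L$. These converge almost everywhere, and bounded
convergence yields the bound $H(J\mid\Gamma)-\log(1-\delta)$. Let
$\delta\downarrow0$.

\smallskip
\noindent\emph{The lower bound for $\ell_n$.}
Fix $\delta>0$ and let $a_i(t)=\delta(1+\lfloor\pi_i(t)/\delta\rfloor)$. This
function takes finitely many values and satisfies
$\max\{\delta,\pi_i\}\leq a_i\leq\pi_i+\delta$. Define
\[
 W_n=\frac{e^{M_n+\delta U}}{a_{J_n}(\widetilde T_n)}\,\one_{\cX_0^n}.
\]
We compute $c(W_n)$ in the coordinate $(\log w-nR)/\sqrt n$, which does not change
total masses. By \eqref{eq:change}, the measure $\mu_i$ becomes
\[
 C\longmapsto\E_Q\Bigl[\frac{e^{M_n-S_i+\delta U}}{a_{J_n}(\widetilde T_n)};\
 \widetilde T_n-n^{-1/2}\log a_{J_n}(\widetilde T_n)\in C\Bigr].
\]
By \eqref{eq:clt}, the part from $\{J_n\neq i\}$ has mass $o(1)$. Let $f_{n,i}$ be
the density of $\widetilde T_n$ on $\{J_n=i\}$. The part from $\{J_n=i\}$ has
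density at most
\[
 e^\delta\sum_a\frac1a\bigl(f_{n,i}\one_{\{a_i=a\}}\bigr)(t+n^{-1/2}\log a),
\]
where $a$ runs over the values of $a_i$. Lemma~\ref{lem:tv} gives
$f_{n,i}\to\pi_if$ in $L^1$, and translation is continuous in $L^1$. So the last
expression converges in $L^1$ to $e^\delta\pi_if/a_i\leq e^\delta f$. This bound
is the same for every $i$, and hence $\limsup c(W_n)\leq e^\delta$.

Lemmas~\ref{lem:pad} and~\ref{lem:tv} now give
\[
 \liminf_{n\to\infty}(\ell_n-m_n)\geq-\E\log a_J(\Gamma)-\delta
 \geq-\E\log(\pi_J(\Gamma)+\delta)-\delta.
\]
As $\delta\downarrow0$, the right side tends to $H(J\mid\Gamma)$ by monotone
convergence.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:regular} explains why \eqref{eq:hc} holds: a finite set is
Zariski closed. Combined with the result of \citet{RR} for compact nulls, it shows
that a closed null on a finite alphabet is lossless against every alternative if
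and only if it is Zariski closed. The loss can be partial. Let
$\cP=\{\mathrm{Bin}(2,\theta):0\leq\theta\leq1/4\}$ and $Q=\delta_1$. The closure
contains the binomial laws for all $\theta\in[0,1]$ and no others. So
$\ell_n/n\to\log2$, whereas $\ell_n^*/n\to\log(8/3)$.

Without regularity, \eqref{eq:rho} cannot be replaced by \eqref{eq:zariski}. On
$\mathbb Z$, let the support of $Q$ be the positive integers, let
$Q_j=Q(\,\cdot\mid\{1,\ldots,j\})$, and let $\cP$ consist of the laws
$P_j=(Q_j+\delta_{-j})/2$. The identities $P(\{x<0\})=1/2$ and
$P(-j)(P(x)-P_j(x))=0$ show that $\bP=\cP$. Each $D(Q\|P_j)$ is infinite. Yet
$\rho(Q)\leq\log2$, because $Q_j\to Q$ in total variation and
$D(Q_j\|P_j)=\log2$. \citet[Counterexample~4.17]{DS} exhibit the same gap for the
unconstrained rate.

For finite nulls, the $\sqrt n$ term in Theorem~\ref{thm:finite} is shared by
$\ell_n^*$. It is the familiar effect of tied divergences in multihypothesis
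testing \cite{DTV}. The constant $I(J;\Gamma)$ is due to pivotality alone. Indeed,
for any e-variable $E$ and the functions in \eqref{eq:u}, the statistic
$E+\sum_j(1-\E_{P_j}E)u_j$ has a common null mean of at most $1+L\eta$, so
exactness by itself costs $o(1)$.

That constant can be positive, and the bound $\log k$ is sharp for $k=2$. Take
$Q=N(0,1)$, $P_1=N(\mu,1)$ and $P_2=N(0,v)$, with $v>1$ and
$\mu^2=\log v+1/v-1$. The two divergences are equal. The variables $G_1,G_2$ are
independent, with variances $\mu^2$ and $(1-1/v)^2/2$, and $J$ is uniform. As
$v\to\infty$, the event $\{\Gamma<-\sqrt{|\mu|}\}$ agrees with $\{J=1\}$ with
probability tending to one. Hence $I(J;\Gamma)\to\log2$.

Finally, when the nulls have atoms, randomization cannot in general be dropped.
For two Bernoulli nulls with algebraically independent parameters, the probability
of an event is an integer polynomial in the parameter. If it takes the same value
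at both nulls, it is constant. A nonrandomized pivotal statistic then has the same
law under every Bernoulli alternative, and has no power.

\footnotesize
\setlength{\bibsep}{1pt}
\end{document}
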